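\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mmu}[1]{\boldsymbol{\mu}_{#1}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\norm}{\mathrm{norm}}
\newcommand{\Htnr}{H^3_{\nr}(BG)_{\norm}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}

\numberwithin{equation}{section}
\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
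\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\head}[1]{\medskip\noindent\refstepcounter{equation}\textbf{\theequation. #1.}}

\begin{document}

\title[Unramified invariants]{Unramified invariants of classifying varieties
for simply connected groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple simply connected group $G$ over every field, we compute the degree 3
unramified cohomology of the classifying variety $BG$ with coefficients in all of
$\Q/\Z(2)$, including the $p$-primary part in characteristic $p$.

We also construct, in every characteristic, groups of types $E_6$, $E_7$, $B_n$ and $D_n$
for which this cohomology is constant over every extension field and yet $BG$ is not
retract rational. This decides the retract rationality of $BG$ for the generic inner form
of each simple simply connected group with nontrivial center.
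\end{abstract}

\maketitle

Let $G$ be a smooth affine algebraic group over a field $F$. Embed $G$ in some $SL_N$ and
put $BG = SL_N/G$. We abbreviate $H^d(-,\Q/\Z(d-1))$ to $H^d(-)$. In characteristic $p$
these groups include their $p$-primary parts, which are defined by logarithmic
de~Rham--Witt sheaves. As in \cite[\S5]{BM}, a class in $H^3(F(BG))$ is \emph{unramified}
if it comes from $H^3(\mathcal{O})$ for every discrete valuation ring
$\mathcal{O} \supset F$ of $F(BG)$. Such classes form a group $H^3_\nr(BG)$. Pulling back
to the rational variety $SL_N$ retracts this group onto $H^3(F)$, and $\Htnr$ denotes the
kernel.

For $G$ simple and simply connected, the part of $\Htnr$ prime to $\chr F$ was found by
Merkurjev \cite{M:ur} for classical $G$ and by Garibaldi \cite{G} for exceptional $G$.
Later work such as \cite{M:red} and \cite{Baek} treats other reductive groups, over
algebraically closed fields and again away from the characteristic. We remove the
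restriction on the coefficients, and we show that the resulting list omits many groups
whose classifying varieties are not stably rational.

\begin{mainthm} \label{MT}
\textup{(1)} Let $G$ be a simple simply connected group over a field of any
characteristic. The group $\Htnr$ is $\Z/2$ if
\begin{enumerate}
\item[(a)] $G$ has type ${}^3\!D_4$ and some Tits algebra of $G$ is nonsplit; or
\item[(b)] $G$ has type ${}^1\!D_4$ and the Tits algebras of its three $8$-dimensional
fundamental representations are all nonsplit; or
\item[(c)] $G = SU(B,\tau)$ has type ${}^2\!A_n$, $\exp B$ is even, and the Dynkin index
of $G$ is $2\exp B$.
\end{enumerate}
In all other cases it is zero.

\textup{(2)} Let $k_0$ be any field, and fix one of the types $E_6$, $E_7$, $B_n$
$(n \ge 3)$, $D_n$ $(n \ge 4)$. There is a simply connected group $G$ of that type over a
finitely generated extension $F$ of $k_0$ such that $H^3_\nr(BG_K)_\norm = 0$ for every
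extension $K$ of $F$, but $BG$ is not retract rational. In particular, $BG$ is not stably
rational.
\end{mainthm}

(Condition (c) is made explicit in \ref{rost}.) In characteristic 2, case (a) confirms an
expectation expressed in \cite[\S5]{G}.

The nonrational classifying varieties found in \cite{M:ur} and \cite{G} come from groups
of types ${}^2\!A_n$ and $D_4$. As far as we know, part (2) gives the first examples of
types $E_6$ and $E_7$. Together the two parts settle the question for generic forms. The
\emph{generic inner form} of a group is its twist by a generic torsor under its adjoint
group.

\begin{cor} \label{generic}
Let $G$ be the generic inner form of a quasi-split simple simply connected group over any
field, not of type $G_2$, $F_4$ or $E_8$. Then $BG$ is retract rational if and only if it
is stably rational, if and only if $G$ has type ${}^1\!A_n$, ${}^2\!A_{2n}$ or $C_n$.
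\end{cor}

For (1) we must decide which multiples of the Rost invariant are unramified. We detect
ramification on subgroups $SL_1(D)$ of twists of $G$, as is done in \cite{G} for $E_8$ at
the prime 5. One argument with the extended Dynkin diagram supplies the subgroups for all
exceptional types and all characteristics (\S\ref{arms}). A link between that diagram and
residues of the Rost invariant appears already in \cite{Gille}.

For (2) we use a minuscule representation $G \to SL_1(A)$. It gives an invariant with
values in the kernel of the Rost invariant of $SL_1(A)$, and retract rationality would
force these values into $K^{*p}\Nrd(A_K)$, where $p = \exp A$ (\S\ref{degone}). The first
example where that kernel is larger than $K^{*p}\Nrd(A_K)$ is Merkurjev's, with $A$ a
product of three quaternion algebras \cite{M:K}; see \cite{HW} for background. Our use of
Laurent series fields is modeled on such examples. For $E_6$ and $E_7$, however, the
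residue algebra in our construction is noncommutative, and we handle it with a
factorization lemma for reduced norms (\S\ref{factor}).

\begin{rmk}
In our examples of types $E_6$ and $E_7$, the Tits algebra has the largest possible index,
27 and 8 respectively. We do not know whether $BG$ fails to be retract rational for
\emph{every} group with that index, nor what happens for nonsplit Tits algebras of
smaller index. The method says nothing about rationality for type $E_8$.
\end{rmk}

\section{Vocabulary} \label{vocab}

``Simple'' means absolutely almost simple. We count $B_2$ as $C_2$ and $D_3$ as $A_3$. For
Tits algebras and the classical groups, see \cite{KMRT}. This section lists the known
results that we use; they hold in every characteristic.

\head{Unramified classes} \label{unr}
\begin{enumerate}
\item[(U1)] If $K/F$ is purely transcendental, then $H^3(F)$ maps isomorphically onto the
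group of classes in $H^3(K)$ that are unramified over $F$ \cite[\S5]{BM}.
\item[(U2)] For a field $\kappa$, we have $H^3(\kappa[[t]]) = H^3(\kappa)$, and
$(a,\beta) \mapsto a + (t)\cup\beta$ embeds $H^3(\kappa) \oplus \Br(\kappa)$ in
$H^3(\kappa((t)))$; see \cite{Kato} and \cite[App.~A]{MG}. Now let $\mathcal{O} \supset F$
be a discrete valuation ring with valuation $v$ and residue field $\kappa$, and let
$\beta \in \Br(\mathcal{O})$. The class $(f) \cup \beta$ is unramified at $v$ when $f$ is
a unit. By completing, we see that if $(f)\cup\beta$ is unramified at $v$, then
$v(f)\beta_\kappa = 0$.
\item[(U3)] By excision, being unramified at $v$ can be tested over the henselization of
$\mathcal{O}$. It is preserved by corestriction from a finite \'etale
$\mathcal{O}$-algebra.
\end{enumerate}

\head{The Rost invariant} \label{rost}
Let $G$ be simple and simply connected. The normalized invariants
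$H^1(*,G) \to H^3(*)$ form a cyclic group generated by the Rost invariant $r_G$. Its order
is the Dynkin index $n_G$ \cite{MG}.
\begin{enumerate}
\item[(R1)] A homomorphism $H \to G$ of such groups pulls $r_G$ back to $r_H$ times its
\emph{Rost multiplier} \cite[\S7, 9.11]{MG}.
\item[(R2)] Twisting by a cocycle $z$ with values in $G$ identifies $r_{G_z}$ with
$r_G - r_G(z)$ \cite[Lemme 7]{Gille}.
\item[(R3)] For a $G$-torsor $P$ over $K$, the kernel of $H^3(K) \to H^3(K(P))$ is
generated by $r_G(P)$ \cite[9.10]{MG}.
\item[(R4)] On $H^1(K,SL_1(A)) = K^*/\Nrd(A_K)$, the Rost invariant is
$c \mapsto j\,(c)\cup[A]$ for an integer $j$ prime to $\exp A$ \cite[11.5]{MG}.
\end{enumerate}
Here $\Nrd(A_K)$ is the group of nonzero reduced norms. The values of $n_G$ are as follows
\cite[App.~B]{MG}, with $A$ the Tits algebra of the natural representation.
\[
\begin{array}{l|l}
\text{type} & n_G \\ \hline
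{}^1\!A_n,\ C_n & \exp A \\
B_n,\ G_2 & 2 \\
{}^2\!D_4,\ D_n\ (n\ge5) & 2\exp A \\
{}^1\!D_4 & 4 \text{ in case (b) of \ref{MT}, otherwise } 2 \\
{}^3\!D_4,\ {}^6\!D_4 & 12 \text{ if some Tits algebra is nonsplit, otherwise } 6 \\
F_4,\ {}^1\!E_6 & 6 \\
{}^2\!E_6,\ E_7 & 12 \\
E_8 & 60
\end{array}
\]
For $G = SU(B,\tau)$ of type ${}^2\!A_n$ we have $n_G = 2\exp B$, with two exceptions in
which $n_G = \exp B$. In both, $\deg B$ is a power of 2. In the first,
$\exp B = \deg B$; in the second, $\exp B = \frac12\deg B$ and the discriminant algebra of
$(B,\tau)$ is split.

\head{Generic torsors} \label{gen}
The \emph{generic torsor} under a smooth group $G$ is the generic fiber of
$SL_N \to BG$.
\begin{enumerate}
\item[(G1)] Let $P$ be a $G$-torsor over $K$. Since $H^1(K,SL_N) = 1$, twisting by $P$
gives a dominant morphism $SL_{N,K} \to BG_K$ along which the torsor $SL_N \to BG$ pulls
back to $P$. So there is an embedding $F(BG) \subset K(SL_N)$ under which the generic
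torsor becomes $P$. If $K$ is infinite, $P$ is the fiber at some $K$-point of any given
dense open subset of $BG$.
\item[(G2)] Let $\widetilde G$ be a central extension of $G$ by $\mmu{n}$, and let $\chi$
be a character of $\mmu{n}$. The connecting map and $\chi$ send the generic torsor to a
Brauer class. Its index is the gcd of the dimensions of the representations of
$\widetilde G$ on which $\mmu{n}$ acts through $\chi$ \cite[Th.~6.1]{M:ed}. If this class
is zero, a product of powers of determinants therefore extends $\chi$ to a character of
$\widetilde G$ defined over $F$.
\end{enumerate}

\head{Reduced norms} \label{nrd}
Let $A$ be a central simple $F$-algebra and $K$ an extension of $F$. We use two standard
facts.
\begin{enumerate}
\item[(N1)] If $K'/K$ is finite, then $N_{K'/K}$ maps $\Nrd(A_{K'})$ into $\Nrd(A_K)$.
\item[(N2)] If $v$ is a discrete valuation of $K$ over $F$ with residue field $\kappa$,
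then $\ind A_\kappa$ divides $v(f)$ for all $f \in \Nrd(A_K)$.
\end{enumerate}

\section{$A_{n-1} \subset G$} \label{arms}

\head{Arms} \label{arm.def}
Let $G$ be a quasi-split simple simply connected group over $F$, and let $T$ be a maximal
torus of a Borel subgroup, both defined over $F$. Write $\alpha_0$ for the lowest root and
$\alpha_1,\dots,\alpha_\ell$ for the simple roots, numbered as in Bourbaki. There is a
relation
\begin{equation} \label{relation}
\sum\nolimits_{i=0}^{\ell} g_i\,\alpha_i^\vee = 0
\end{equation}
with positive integers $g_i$ and $g_0 = 1$.

An \emph{arm} is a sequence $I = (\beta_1,\dots,\beta_{n-1})$ of vertices of the extended
Dynkin diagram, with $\beta_1 = \alpha_0$, such that
\begin{itemize}
\item the $\beta_i$ are long, are fixed by the Galois group, and form a subdiagram of type
$A_{n-1}$ in this order;
\item the set $O$ of vertices outside $I$ and adjacent to $I$ is one Galois orbit.
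\end{itemize}
The \emph{weight} of $I$ is $w = \sum_{\alpha_i \in O} g_i$. Let $J$ be the set of vertices
outside $I \cup O$.

The root subgroups for $\pm I$ generate a split group $H$ of type $A_{n-1}$. As these
roots are long, the resulting map $SL_n \to G$ has Rost multiplier 1. The root subgroups
for $\pm J$ commute with $H$, because $a\alpha + b\beta$ is too long to be a root when
$\alpha \in I$, $\beta \in J$ and $a$, $b$ are nonzero integers. Let $Z$ be the smooth
connected $F$-subgroup generated by $T$, $H$ and the root subgroups for $\pm J$. It acts
on $H$ by conjugation, which gives a homomorphism $Z \to PGL_n$. So twisting by a cocycle
$z$ with values in $Z$, or in $Z$ modulo the center of $G$, produces a central simple
algebra $D$ of degree $n$ and a homomorphism
\[
SL_1(D) \to G_z \quad \text{with Rost multiplier } 1.
\]

\begin{lem} \label{arm.lem}
If $z$ is the generic $Z$-torsor, then $w$ divides $\exp D$.
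\end{lem}

\begin{proof}
Put $e = \exp D$ and $\widetilde Z = Z \times_{PGL_n} SL_n$. By (G2), some $F$-character
$\chi$ of $\widetilde Z$ restricts to the $e$-th power on $\mmu{n}$. On the preimage of
$T$ in $\widetilde Z$, let $\varepsilon$ be the character given by the first diagonal
entry of $SL_n$. Then $\la = e\varepsilon - \chi$ is trivial on $\mmu{n}$, so it is an
$F$-character of $T$.

The map $SL_n \to Z$ lifts to $\widetilde Z$, with the identity as second component. For
$\beta \in J$, the map $SL_2 \to Z$ attached to $\beta$ lifts with trivial second
component. The character $\chi$ is trivial on all these groups. Hence
$\langle\la,\alpha_0^\vee\rangle = e$, and $\langle\la,\beta^\vee\rangle = 0$ for every
other $\beta \in I \cup J$. Since $\la$ is Galois invariant, it takes one value $a \in \Z$
on all the coroots from $O$. Now \eqref{relation} gives $e + aw = 0$.
\end{proof}

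\begin{eg} \label{arm.eg}
In every type other than ${}^1\!A_\ell$ and $C_\ell$, the single vertex $\alpha_0$ is an
arm of weight 2. Further arms are listed below in the form $I$; $O$, with $i$ standing for
$\alpha_i$.
\[
\begin{array}{l|l|l|l}
\text{type} & w = 3 & w = 4 & w = 5 \\ \hline
{}^3\!D_4,\ {}^6\!D_4 & (0,2);\ \{1,3,4\} & & \\
F_4 & (0,1);\ \{2\} & & \\
{}^1\!E_6 & (0,2);\ \{4\} & & \\
{}^2\!E_6 & (0,2);\ \{4\} & (0,2,4);\ \{3,5\} & \\
E_7 & (0,1);\ \{3\} & (0,1,3);\ \{4\} & \\
E_8 & (0,8);\ \{7\} & (0,8,7);\ \{6\} & (0,8,7,6);\ \{5\}
\end{array}
\]
\end{eg}

The next lemma accounts for the part of $n_G$ that comes from a Tits algebra.

\begin{lem} \label{tits.lem}
Let $G$ be simply connected of type $C_\ell$, ${}^2\!D_4$, or $D_\ell$ with $\ell \ge 5$.
Suppose that the Tits algebra $A$ of its natural representation is nonsplit. Then over
some extension $E$ of $F$ there is a homomorphism $SL_1(D) \to G_E$ with Rost multiplier
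$1$ and $\exp D = n_G$.
\end{lem}

\begin{proof}
Write $G$ as an inner twist of a quasi-split group $G_0$. Take the arm $(\alpha_0)$ in
type $C$ and $(\alpha_0,\alpha_2,\alpha_1)$ in type $D$, and let $Y$ be the corresponding
twist of $G_0/Z$. Over a separable closure, the units on $Y$ are constant and the Picard
group of $Y$ is the character group of $Z$. A Galois invariant character of $Z$ vanishes
on the coroots from $I \cup J$ and is constant on those from $O$, so it is zero by
\eqref{relation}. The Hochschild--Serre spectral sequence shows that $\Br(F)$ injects into
$\Br(Y)$, hence into $\Br(E)$ for $E = F(Y)$.

As $Y(E)$ is nonempty, $G_E$ is the twist of $G_0$ by a cocycle with values in $Z$ modulo
the center. This gives $SL_1(D) \to G_E$. On $SL_n$, the natural representation of $G_0$
is the sum of a trivial representation and a $Z$-stable irreducible one. The latter is the
standard representation of $SL_2$ in type $C$, and the exterior square for $SL_4$ in type
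$D$. So $[A_E]$ equals $[D]$ or $2[D]$ respectively. Since $[A_E]$ has order 2, the
exponent of $D$ is 2 or 4 respectively.
\end{proof}

\section{Ramification} \label{ramsec}

Let $G$ be simple and simply connected, with generic torsor $P_0$. By (R3), $\Htnr$
consists of the unramified multiples of $r_G(P_0)$. By (G1) and (U1), $r_G(P_0)$ has order
$n_G$. Let $m_G$ be the least positive integer such that $m_G\,r_G(P_0)$ is unramified.
Then $m_G$ divides $n_G$, and
\begin{equation} \label{order}
\Htnr \text{ is cyclic of order } n_G/m_G.
\end{equation}

\begin{lem} \label{lower}
Let $E$ be an extension of $F$, let $z \in Z^1(E,G)$, and suppose that there is a
homomorphism $SL_1(D) \to G_z$ with Rost multiplier $1$. Then $\exp D$ divides $m_G$.
\end{lem}

\begin{proof}
The class of $t$ in $H^1(E(t),SL_1(D))$ gives a $G$-torsor $P$ over $E(t)$. By (R1), (R2)
and (R4), we have $r_G(P) = r_G(z) + j\,(t)\cup[D]$ with $j$ prime to $\exp D$. Put
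$E' = E(SL_N)$. By (G1), the class $m_G\,r_G(P)$ over $E'(t)$ is the image of
$m_G\,r_G(P_0)$, so it is unramified at the $t$-adic valuation. By (U2), $m_G$ kills
$[D_{E'}]$. It kills $[D]$ because $E'/E$ is purely transcendental.
\end{proof}

In characteristic $\ne 2$, parts (1) and (3) of the following lemma are due to Merkurjev
\cite{M:ur}. Part (2), and its reduction to (1) by corestriction, are then due to
Garibaldi \cite{G}.

\begin{lem} \label{upper}
Let $P$ be a $G$-torsor over a field $K \supset F$ and let $v$ be a discrete valuation of
$K$ over $F$. The class $m\,r_G(P)$ is unramified at $v$ in each of these cases:
\begin{enumerate}
\item $G$ has type ${}^1\!D_4$ and $m = 2$;
\item $G$ has type ${}^3\!D_4$ and $m = 6$;
\item $G = SU(B,\tau)$ has type ${}^2\!A_n$ and $m = \exp B$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
By (U3) we may assume that $K$ is henselian. Fix a uniformizer $t$.

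(1) The three 8-dimensional representations give maps $G \to SL_1(A_i)$ with Rost
multiplier 2, where $2[A_i] = 0$ and $[A_1]+[A_2]+[A_3] = 0$. So there are
$c_i \in K^*$ with
\[
2r_G(P) = (c_i)\cup[A_i] \quad \text{for } i = 1,2,3.
\]
If some $v(c_i)$ is even, this class is unramified. Otherwise, up to squares,
$c_i = tu_i$ with $u_i$ a unit for each $i$. The class is killed by 2, so it equals the
sum of its three expressions. That sum is $\sum_i (u_i)\cup[A_i]$, which is unramified.

(2) Let $F'/F$ be the cubic extension over which $G$ has type ${}^1\!D_4$. The class
$6r_G(P)$ is the corestriction of $2r_G(P)$ from $K \ot F'$. Apply (1) and (U3).

(3) Let $F'$ be the center of $B$. If $K' = K \ot F'$ is not a field, then $G_K$ has inner
type and Dynkin index dividing $m$, so $m\,r_G(P) = 0$. Otherwise $K'/K$ is an unramified
quadratic extension and $G_{K'} = SL_1(B_{K'})$. The torsor $P_{K'}$ corresponds to an
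element $t^iu$ with $u$ a unit, and
\[
m\,r_G(P) = \tfrac{m}{2}\,j\,\cores_{K'/K}\bigl((t^iu)\cup[B]\bigr).
\]
Since $B$ has a unitary involution, $\cores_{K'/K}[B] = 0$. The projection formula lets us
drop the factor $t^i$, and what remains is unramified by (U3).
\end{proof}

\section{An invariant of degree 1} \label{degone}

A variety is \emph{retract rational} if the identity map of some dense open subset factors
through an open subset of an affine space. Stably rational varieties over an infinite
field are retract rational. From here on, $p$ is a prime that may or may not equal the
characteristic.

\begin{lem} \label{line}
Suppose that $BG$ is retract rational, and let $P$ be a $G$-torsor over an infinite field
$K \supset F$. Over the semilocal ring $R$ of $\mathbb{A}^1_K$ at $\{0,1\}$, there is a
$G$-torsor that is trivial at $0$ and isomorphic to $P$ at $1$.
\end{lem}

\begin{proof}
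Let $U \to U' \to U$ be the factorization, with $U'$ open in an affine space. By (G1), the
trivial torsor and $P$ are the fibers at two points of $U(K)$. Join their images in $U'$
by a line and map that line back to $U$.
\end{proof}

A homomorphism $\rho \colon G \to SL_1(A)$ induces an invariant
\[
c \colon H^1(K,G) \to H^1(K,SL_1(A)) = K^*/\Nrd(A_K).
\]

\begin{prop} \label{obstruction}
Let $G$ be simple and simply connected. Suppose that $A$ has exponent $p$ and that $n_G$
divides the Rost multiplier of $\rho$. If $BG$ is retract rational, then $c(P)$ lies in
$K^{*p}\Nrd(A_K)$ for every $G$-torsor $P$ over an infinite field $K \supset F$.
\end{prop}

\begin{proof}
Push the torsor from \ref{line} forward along $\rho$. As $R$ is semilocal, the resulting
$SL_1(A)$-torsor is given by a unit $f \in R^* \subset K(t)^*$. Here $f(0)$ is a reduced
norm and $f(1)$ represents $c(P)$. By (R1) and (R4), we have $(f)\cup[A] = 0$ in
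$H^3(K(t))$.

Write $f = a\prod g_i^{n_i}$, with $a \in K^*$ and distinct monic irreducible polynomials
$g_i$ that do not vanish at 0 or 1. By (U2), for each $i$ either $p$ divides $n_i$ or the
field $K[t]/(g_i)$ splits $A$. In the second case $g_i(0)$ and $g_i(1)$, being norms from
that field, lie in $\Nrd(A_K)$ by (N1). Thus $f(1)/f(0) \in K^{*p}\Nrd(A_K)$.
\end{proof}

\section{Factoring reduced norms} \label{factor}

In this section $Q$ is a central division algebra of degree $b$ over a field $M$.

\begin{lem} \label{laurent}
Let $f$ be a nonzero element of $M(y) = M(y_1,\dots,y_d)$. Suppose that $\ind Q_{M(X)}$
divides $v_X(f)$ for every prime divisor $X$ of the torus $\Gm^d$. Then $f$ is the product
of a constant, a Laurent monomial, and an element of $\Nrd(Q_{M(y)})$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d = 0$ being trivial. Put
$\kappa = M(y_2,\dots,y_d)$. Let $g \in \kappa[y_1]$ be monic and irreducible with a root
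$a$, and put $i = \ind Q_{\kappa(a)}$. Then $(y_1-a)^i$ is a reduced norm over
$\kappa(a)(y_1)$, so $g^i$ is a reduced norm by (N1). The hypothesis therefore gives
$f = y_1^jf'f''$ with $f' \in \kappa^*$ and $f'' \in \Nrd(Q_{M(y)})$.

By (N2), $f'$ satisfies the hypothesis at the divisors $\Gm \times X'$. The index of $Q$
is the same over $M(\Gm \times X')$ as over $M(X')$, so induction applies to $f'$.
\end{proof}

\head{Gradings} \label{grading}
Grade $M[x] = M[x_1,\dots,x_d]$ by a finite abelian group $C$, with each $x_j$
homogeneous. The words ``degree'' and ``homogeneous'' below refer to this grading. The
Laurent monomials of degree 0 form a free abelian group; let $y_1,\dots,y_d$ be a basis.
The grading extends to $M(x)$ and to $Q_{M(x)}$, whose homogeneous elements are the
products of a monomial $x^\nu$ and an element of $Q_{M(y)}$. Define a subgroup of $M(x)^*$
by
\[
\cN = \{\, a\Nrd(u) \mid a \in M^*,\ u \in Q_{M(x)} \text{ nonzero and homogeneous} \,\}.
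\]

\begin{lem} \label{theta}
\textup{(1)} The formula $\Theta(a\Nrd(u)) = \deg u$ defines a homomorphism
$\Theta \colon \cN \to C$.

\textup{(2)} Let $f_1, \dots, f_s \in M[x]$ be homogeneous, irreducible and pairwise not
proportional. If $\prod f_i^{n_i}$ lies in $\cN$, then so does each $f_i^{n_i}$.
\end{lem}

\begin{proof}
(1) Order the monomials lexicographically, and let $\nu \colon M(x)^* \to \Z^d$ be the
homomorphism giving the leading exponent. If a homogeneous $u \in Q[x]$ has leading term
$qx^\mu$, then $\deg u = \deg x^\mu$. Since $Q$ is a division algebra, $\Nrd(u)$ has
leading term $\Nrd(q)x^{b\mu}$. Every homogeneous element of $Q_{M(x)}$ is a quotient of
two such polynomials. Hence $\Theta(f) = \deg x^{\nu(f)/b}$ depends only on $f$.

(2) Applying (N2) to the $x_j$-adic valuation shows that $b$ divides the order in $x_j$ of
every element of $\cN$. This proves the claim when $f_i$ is proportional to some $x_j$.

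Each of the other $f_i$ is a monomial times an element $g_i \in M[y^{\pm1}]$, and these
$g_i$ are pairwise coprime. By hypothesis, $\prod g_i^{n_i}$ lies in $\Nrd(Q_{M(y)})$ up to
a constant and a monomial; that monomial has degree 0, so it is a monomial in $y$. By (N2)
and coprimality, each $g_i^{n_i}$ satisfies the hypothesis of \ref{laurent}. Thus
$f_i^{n_i} = ax^\mu\Nrd(u)$ with $a \in M^*$ and $u \in Q_{M(y)}$. No $x_j$ divides $f_i$,
so $b$ divides every coordinate of $\mu$. Therefore
$f_i^{n_i} = a\Nrd(x^{\mu/b}u) \in \cN$.
\end{proof}

\section{A construction} \label{constsec}

Let $G_0$ be a split simply connected group over a field $k_0$, of one of the types in the
following table.
\[
\begin{array}{l|c|c|c|c}
\text{type} & p & d & r & b \\ \hline
B_n\ (n \ge 3) & 2 & 2^n & n & 1 \\
E_6 & 3 & 27 & 2 & 3 \\
E_7 & 2 & 56 & 2 & 2
\end{array}
\]
The center of $G_0$ is $\mmu{p}$. Let $V$ be a minuscule representation of $G_0$; it is
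faithful of dimension $d$. In each row, $d/(bp^r)$ is an integer prime to $p$.

Fix a split maximal torus $T_0$, with cocharacter lattice $T_{0*}$ and Weyl group $W$. An
element of $T_{0*} \ot \Q/\Z$ killed by $m$ is the same thing as a homomorphism
$\mmu{m} \to T_0$. Let $\zeta \in T_{0*} \ot \Q/\Z$ be an element of order $p$ that
corresponds to the center.

\begin{lem} \label{roots}
There are elements $s_1,\dots,s_r \in T_{0*} \ot \Q/\Z$, a subgroup $\Gamma$ of $W$, and a
surjective homomorphism $\chi = (\chi_1,\dots,\chi_r) \colon \Gamma \to (\Z/p)^r$ such
that
\[
\gamma s_i = s_i + \chi_i(\gamma)\zeta \quad \text{for all } \gamma \in \Gamma
\text{ and all } i,
\]
and such that, if $b = p$, every weight fixed by $\ker\chi$ is trivial on the center.
\end{lem}

\begin{proof}
We choose the $s_i$ and let $\Gamma$ be the group that fixes each of them modulo
$\langle\zeta\rangle$. This defines $\chi$. The statement concerns only the root datum, so
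we may compute with torsion elements of the complex group.

\emph{Type $B_n$.} Here $T_{0*} = \{a \in \Z^n \mid \sum a_i \text{ is even}\}$, and
$\zeta$ is the class of any standard basis vector $e_i$. Take $s_i = e_i/2$. The sign
changes show that $\chi$ is surjective.

\emph{Type $E_6$.} We work in the subgroup $(SL_3)^3/\mmu{3}$, with $\mmu{3}$ embedded
diagonally. The cyclic permutation of the three factors preserves the weights of $V$ and
has order 3, so it lies in $W$. Let $\omega$ be a primitive cube root of unity, put
$\delta = \diag(1,\omega,\omega^2)$, and let $\pi$ be the 3-cycle that carries $\delta$ to
$\omega\delta$. Take
\[
\zeta = (1,\omega,\omega^2), \qquad s_1 = (\omega,1,1), \qquad s_2 = (\delta,\delta,\delta).
\]
A cyclic permutation of the factors fixes $s_2$ and sends $s_1$ to
$(1,1,\omega) = \zeta s_1$. The element $(1,\pi,\pi^2)$ fixes $s_1$ and sends $s_2$ to
$\zeta s_2$. So $\chi$ is surjective. Its kernel contains $(\pi,\pi,\pi)$, which fixes no
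nonzero weight.

\emph{Type $E_7$.} We work in the subgroup $SL_8/\mmu{2}$, with coordinates indexed by
$\Z/8$. Let $\omega$ be a primitive 8th root of unity. Then $\zeta$ is the scalar
$\omega^2$. Take $s_1$ to be the scalar $\omega$, and
$s_2 = \diag(\omega^{2j})_{j \in \Z/8}$. The product of $-1 \in W$ and the permutation
$j \mapsto -j$ fixes $s_2$ and sends $s_1$ to $s_1^{-1} = \zeta s_1$. The shift
$\pi \colon j \mapsto j+1$ fixes $s_1$ and sends $s_2$ to $\zeta s_2$. So $\chi$ is
surjective, and its kernel contains $\pi^2$. A weight fixed by $\pi^2$ has the form
$(a,a',a,a',a,a',a,a')$, and its value on $\zeta$ is $\omega^{8(a+a')} = 1$.
\end{proof}

\head{The first twist} \label{first}
Let $S_0 \subset T_0$ be the finite diagonalizable subgroup generated by the center and
the $s_i$. Let $N$ be the preimage of $\Gamma$ in the normalizer of $T_0/\mmu{p}$ in the
adjoint group. The generic $N$-torsor is defined over $k = k_0(BN)$. Twisting
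$S_0 \subset T_0 \subset G_0 \subset SL(V)$ by it gives $k$-groups
\[
S \subset T \subset G_1 \subset SL_1(A_1).
\]
The weights of $V$ have multiplicity 1. So the diagonal subalgebra of $\End(V)$ twists to
an \'etale subalgebra $L \subset A_1$ of dimension $d$, and $T$ lies in the norm one torus
of $L$.

Let $N' \subset N$ be the preimage of $\ker\chi$. The field $M = k_0(BN')$ is Galois over
$k$ with group $\Pi = (\Z/p)^r$, and we also view the $\chi_i$ as characters of $\Pi$. The
group $S_M$ is diagonalizable; let $C$ be its character group. The formula in \ref{roots}
shows:
\begin{equation} \label{free}
\text{if $\psi \in C$ is nontrivial on $\mmu{p}$, then its stabilizer in $\Pi$ is trivial.}
\end{equation}
The action of $S_M$ decomposes $L \ot M$ into a product of \'etale $M$-algebras $L_\psi$.
All the $\psi \in C$ that occur restrict to the same nontrivial character of $\mmu{p}$,
which we use to identify the character group of $\mmu{p}$ with $\Z/p$. Choose a set $\Psi$
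of representatives for their $\Pi$-orbits. By \eqref{free},
\begin{equation} \label{count}
\sum\nolimits_{\psi \in \Psi} \dim_M L_\psi = d/p^r.
\end{equation}

Let $Q$ be the division algebra Brauer equivalent to $A_1 \ot M$. We claim that
$\deg Q = b$. The class of $A_1$ comes from $H^2(k,\mmu{p})$, so $\deg Q$ is a power of
$p$. Every factor of $L \ot M$ splits $Q$, so $\deg Q$ divides each $\dim_M L_\psi$. By
\eqref{count}, it divides $b$. Suppose that $b = p$ and $Q = M$. Over $M$ our torsor is
induced from the generic $N'$-torsor. So by (G2), the preimage of $N'$ in $G_0$ has a
character that is nontrivial on $\mmu{p}$. Its restriction to $T_0$ is fixed by
$\ker\chi$, contrary to \ref{roots}. This proves the claim.

View $L$ as an affine space on which $T$ acts by multiplication. Write $k(L)$ for its
function field, and put $k' = k(L)^T$ and $M' = k' \ot_k M$. The norm form $N_{L/k}$ is an
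element of $k'$. The next proposition is the central step in the proof of \ref{MT}(2).

\begin{prop} \label{key}
The element $N_{L/k}$ does not lie in
$k^* \cdot k'^{*p} \cdot N_{M'/k'}\bigl(\Nrd(Q_{M'})\bigr)$.
\end{prop}

\begin{proof}
Choose linear coordinates $x_1,\dots,x_d$ on $L \ot M$ adapted to the factors $L_\psi$.
The action of $S_M$ grades $M[x]$ by $C$, with the coordinates on $L_\psi$ in degree
$\psi$. We are in the situation of \ref{grading}, and $M'$ lies in degree 0. Since $[Q]$
comes from $k$, each $\sigma \in \Pi$ extends to a semilinear automorphism of $Q$.
Therefore $\cN$ is stable under $\Pi$ and $\Theta$ is $\Pi$-equivariant. Let
$\theta \colon \cN \to \Z/p$ be $\Theta$ followed by restriction to $\mmu{p}$. It is
$\Pi$-invariant.

Let $f_\psi \in M[x]$ be the norm form of $L_\psi$, and let $x_j$ be a coordinate on
$L_\psi$. Then $f_\psi/x_j^{\dim L_\psi}$ is a norm from $L_\psi \ot M(y)$, so it lies in
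$\Nrd(Q_{M(y)})$ by (N1). Hence $f_\psi \in \cN$ and $\theta(f_\psi) = (\dim L_\psi)/b$.
For $f_0 = \prod_{\psi \in \Psi} f_\psi$, we get from \eqref{free} and \eqref{count} that
\[
\prod\nolimits_{\sigma \in \Pi} \sigma f_0 = N_{L/k}
\qquad \text{and} \qquad
\theta(f_0) = d/(bp^r) \ne 0.
\]

Suppose that $N_{L/k} = a\,h^p\,N_{M'/k'}(\Nrd u)$ with $a \in k^*$, $h \in k'^*$ and
$u \in Q_{M'}$. Put $f = f_0/\Nrd u$. Then $f \in \cN$ is a semi-invariant of $T$, and
\begin{equation} \label{contra}
\theta(f) \ne 0, \qquad \prod\nolimits_{\sigma \in \Pi} \sigma f = a\,h^p.
\end{equation}
Up to a constant, write $f = \prod g^{n_g}$, where $g$ runs over the irreducible
polynomials in $M[x]$ up to scalars. Because $T$ is a torus, every $g$ that occurs is a
semi-invariant of $T$, and so are its conjugates under $\Pi$. In particular they are
homogeneous, and $g^{n_g} \in \cN$ by \ref{theta}(2).

For each such $g$ we have $g^p \in \cN$ and $\theta(g^p) = 0$. If $b = 1$, this holds
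because $g \in \cN$. If $b = p$, then $g^p = \Nrd(g)$, and $\theta(g^p)$ is the restriction
to $\mmu{p}$ of the weight of $g$. That weight is defined over $M$, so it is fixed by
$\ker\chi$, and its restriction is zero by \ref{roots}.

We now show that the $\Pi$-orbit of each such $g$ contributes zero to $\theta(f)$. There
are three cases.
\begin{itemize}
\item \emph{$g \notin \cN$.} No conjugate of $g$ lies in $\cN$, though their $p$-th powers
do. So $p$ divides every exponent in the orbit, and the contribution is zero by the
previous paragraph.
\item \emph{$g \in \cN$ and some $\sigma \ne 1$ fixes $g$ up to a scalar.} Then $\sigma$
fixes $\Theta(g)$. By \eqref{free}, $\theta$ vanishes on $g$, hence on its conjugates.
\item \emph{$g \in \cN$ and the orbit is free.} The contribution is
$\theta(g)\sum_\sigma n_{\sigma g}$. The sum is the multiplicity of $g$ in
$\prod_\sigma \sigma f$, which is divisible by $p$ by \eqref{contra}.
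\end{itemize}
Thus $\theta(f) = 0$, contradicting \eqref{contra}.
\end{proof}

\head{The second twist} \label{second}
Put $F = k(t_1,\dots,t_r)$ with indeterminates $t_i$. Let $m$ be a multiple of $p$ that
kills all the $s_i$. Since $\Gamma$ fixes $s_i$ modulo the center, $s_i$ defines a
$k$-homomorphism $\bar s_i \colon \mmu{m} \to T/\mmu{p}$. Let
$\eta \in H^1(F,T/\mmu{p})$ be the sum of the images under $\bar s_i$ of the classes
$(t_i) \in H^1(F,\mmu{m})$, in flat cohomology. Twisting by $\eta$ changes neither $T$ nor
$L$, and gives
\[
T_F \subset G \subset SL_1(A), \qquad L \ot F \subset A.
\]

Up to sign, $[A] - [A_1]$ is the image of $\eta$ under the connecting map of
$1 \to \mmu{p} \to T \to T/\mmu{p} \to 1$, followed by the central character of $V$. By
\ref{roots}, the pullback of this extension along $\bar s_i$ is the split extension
$\mmu{p} \times \mmu{m}$ twisted by $\chi_i$, viewed as a cocycle with values in
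$\mathrm{Hom}(\mmu{m},\mmu{p}) \cong \Z/p$. Its connecting map is, up to sign, the cup
product with $\chi_i$. Hence
\begin{equation} \label{class}
[A] = [A_1] + \sum\nolimits_{i=1}^r j_i\,(\chi_i,t_i),
\end{equation}
where $(\chi_i,t_i)$ is the class of a cyclic algebra and the integers $j_i$ are prime
to $p$.

\begin{prop} \label{nonzero}
The algebra $A$ has exponent $p$ and index $bp^r$. Over $K = k'((t_1))\cdots((t_r))$ there
is a $G$-torsor $P$ with $c(P) \notin K^{*p}\Nrd(A_K)$.
\end{prop}

\begin{proof}
Give $\widehat F = k((t_1))\cdots((t_r))$ and $K$ their henselian valuations with value
group $\Z^r$. Let $\Delta$ be the division algebra Brauer equivalent to $A_{\widehat F}$.
In \eqref{class}, the first term is inertial over $\widehat F$. The sum is the class of a
nicely semiramified division algebra with residue field $M$ and value group
$(\frac1p\Z)^r$. By \cite[Th.~5.15]{JW}, $\Delta$ has residue algebra $Q$, value group
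$(\frac1p\Z)^r$, and degree $bp^r$. As $p[A] = 0$ and $\deg A = d$, the first assertion
follows.

The algebra $Q_{M'}$ is still a division algebra, because $M' \subset M(x)$. The same
theorem over $K$ shows that $\Delta_K$ is a division algebra with residue algebra $Q_{M'}$
and with the same value group as $\Delta$. So every nonzero element of $\Delta_K$ is a
product $\delta u$, where $\delta \in \Delta$ and $u$ has value 0. Ershov's formula
\cite{Ershov} gives the residue of $\Nrd(u)$ as
\[
N_{M'/k'}(\Nrd \bar u)^e, \qquad \text{where} \quad
e = \frac{\deg \Delta_K}{\deg Q \cdot [M':k']} = 1.
\]
The leading coefficient of $\Nrd(\delta)$ lies in $k^*$. Thus the leading coefficient
homomorphism $K^* \to k'^*$ maps $K^{*p}\Nrd(A_K)$ into the group in \ref{key}. It follows
that $N_{L/k} \notin K^{*p}\Nrd(A_K)$.

The generic fiber of $R_{L/k}\Gm \to (R_{L/k}\Gm)/T$ is a $T$-torsor over $k'$. Let $P$ be
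the $G$-torsor over $K$ that it induces. The reduced norm of $A$ restricts to the norm of
$L$, so $c(P)$ is the class of $N_{L/k}$.
\end{proof}

\section{Proof of the main theorem} \label{final}

\head{Proof of \ref{MT}(1)}
By \eqref{order}, it suffices to find $m_G$. Over the function field of its variety of
Borel subgroups, $G$ is quasi-split, with the same Galois action on its Dynkin diagram. So
by \ref{arm.lem} and \ref{lower}, $m_G$ is divisible by each weight listed for its type in
\ref{arm.eg}.

This gives $m_G = n_G$ in types $B_n$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, and in types
${}^3\!D_4$ and ${}^6\!D_4$ when all Tits algebras are split. In type ${}^1\!A_n$, apply
\ref{lower} to the identity map of $G$. In types $C_n$, ${}^2\!D_4$ and $D_n$ $(n \ge 5)$,
we get $m_G = n_G$ from \ref{tits.lem} if the algebra $A$ there is nonsplit. If it is
split, then $n_G = 1$ in type $C$, and the arm $(\alpha_0)$ suffices in type $D$.

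Let $G$ have type ${}^6\!D_4$ with a nonsplit Tits algebra. Over the associated cubic
extension it has type ${}^2\!D_4$, and the Tits algebra of its natural representation is
nonsplit. So 4 divides $m_G$ by \ref{tits.lem} and \ref{lower}. Since 3 also divides
$m_G$, we have $m_G = 12 = n_G$.

Combining \ref{arm.eg} and \ref{upper} gives $m_G = 6$ in type ${}^3\!D_4$ and $m_G = 2$
in type ${}^1\!D_4$. So in these types $n_G/m_G$ is 2 in cases (a) and (b), and is 1
otherwise.

Finally, let $G = SU(B,\tau)$ have type ${}^2\!A_n$. Then 2 divides $m_G$ by \ref{arm.eg}.
So does $\exp B$, by \ref{lower} applied over the center of $B$. If $\exp B$ is odd, then
$m_G = 2\exp B = n_G$. If it is even, then $m_G = \exp B$ by \ref{upper}, which gives case
(c). \qed

\head{Proof of \ref{MT}(2)}
In types $B_n$, $E_6$ and $E_7$, take the group $G$ from \ref{second}. The Rost multiplier
of $G \to SL_1(A)$ is the Dynkin index of the representation $V$, namely $2^{n-2}$, 6 and
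12 respectively. It is divisible by $n_G$, which is 2, 6 and 12. By \ref{obstruction} and
\ref{nonzero}, $BG$ is not retract rational.

For type $D_{n+1}$ with $n \ge 3$, twist the split group $\Spin_{2n+2}$ by the cocycle
that defines our group $G$ of type $B_n$. The result $G'$ contains $G$. The Tits algebra
of its natural representation is split, so $n_{G'} = 2$. A half-spin representation
extends $G \to SL_1(A)$ to $G'$, with Rost multiplier $2^{n-2}$. Applying
\ref{obstruction} to the $G'$-torsor induced by $P$ shows that $BG'$ is not retract
rational.

None of these groups falls under (a), (b) or (c) over any extension of $F$. So the
vanishing statement follows from part (1). \qed

\head{Proof of Corollary \ref{generic}}
First let $G$ be any simply connected group of type ${}^1\!A_n$, $C_n$ or ${}^2\!A_{2n}$.
It lies in the unit group of an algebra, and by the no-name lemma $BG$ is stably
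birational to the quotient. These quotients are described in \cite[\S29]{KMRT}. For
$SL_1(A)$ the quotient is $\Gm$, and for $Sp(A,\sigma)$ it is open in the vector space
$\mathrm{Symd}(A,\sigma)$. For $SU(B,\tau)$ with $B$ of degree $2n+1$ and center $F'$, it
is the variety $\Nrd(s) = N_{F'/F}(y) \ne 0$, where $s$ is $\tau$-symmetric. Substitute
$s = \la s_0$, with $s_0$ in an affine hyperplane, and $y = \la^ny_0$. The equation
becomes $\la = N_{F'/F}(y_0)/\Nrd(s_0)$. So $BG$ is stably rational in all three cases.

Conversely, suppose that $BG$ is retract rational for the generic inner form of a
quasi-split group $G_0$. The retraction spreads out over a dense open subset of the
classifying variety of the adjoint group of $G_0$. By (G1), every inner form of $G_0$ over
every infinite extension field then has a retract rational classifying variety. Applying
\ref{MT}(2) with $k_0$ a splitting field of $G_0$ excludes the types $B_n$, $D_n$, $E_6$
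and $E_7$, since the groups constructed there are inner forms of split groups.

Type ${}^2\!A_{2n-1}$ with $n \ge 2$ remains. Over a purely transcendental extension,
$G_0$ has an inner form $G = SU(B,\tau)$, where $B$ is the algebra of $n \times n$ matrices
over a quaternion division algebra with center $F'$. If $n = 2$, we may also arrange that
the discriminant algebra is nonsplit. Indeed, composing $\tau$ with conjugation by a
generic symmetric element $s$ changes its class by the quaternion class $(F',\Nrd s)$
\cite[10.36]{KMRT}, which ramifies along $\Nrd s = 0$. Then $n_G = 4$ by \ref{rost}.

Let $P$ be the generic $G$-torsor, defined over $K$. If $BG$ were retract rational,
\ref{line} would give a torsor $P_t$ joining $P$ to the trivial torsor. By \ref{upper} and
(U1), the class $2r_G(P_t) \in H^3(K(t))$ is constant. As $G$ is smooth, $P_t$ becomes
trivial over $K((t))$ and isomorphic to $P$ over $K((t-1))$. So $2r_G(P) = 0$ by (U2),
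contradicting $n_G = 4$. \qed

\end{document}
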